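\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\mathcal{T}}

\begin{document}
\title{An Erd\H{o}s--Gallai theorem for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-vertex $k$-uniform hypergraph of average codegree $d\ge n^{1-2^{2-k}}(\log n)^{30}$ contains a triangulated $(k-1)$-sphere with at least $(1-o(1))d$ vertices. This analogue of the Erd\H{o}s--Gallai theorem on long cycles is asymptotically sharp in every dimension, and for two-dimensional spheres the range of $d$ is best possible apart from the logarithmic factor.
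\end{abstract}
\maketitle

\section{Introduction}
A cycle in a graph is a triangulation of the circle, so extremal questions about cycles have counterparts about spheres in hypergraphs. Two of these have been studied in some depth. The first asks how many edges force a sphere, or some other fixed space, of any size; it goes back to Brown, Erd\H{o}s and S\'os~\cite{bes}, and see~\cite{klns,kptz,lny,np,sankar} for later work. The second asks which degree conditions force a \emph{spanning} sphere; see~\cite{allr,ghmn,ilmps}. Here we treat the question that lies between them: how large a sphere does a given number of edges force?

We identify a $k$-graph with the $(k-1)$-dimensional complex generated by its edges. A \emph{homeomorph} of a $k$-graph $F$ is a $k$-graph homeomorphic to $F$, and a \emph{sphere} is a $k$-graph homeomorphic to $S^{k-1}$. A \emph{ridge} of a $k$-graph $G$ is a set of $k-1$ vertices contained in an edge, and its \emph{codegree} is the number of edges containing it. Writing $\partial G$ for the set of ridges, the \emph{average codegree} of $G$ is $d(G)=k\,e(G)/|\partial G|$. Our main result is as follows.

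\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\eps>0$, and let $n$ be sufficiently large. Every $k$-graph $G$ on $n$ vertices with $d(G)\ge n^{1-2^{2-k}}(\log n)^{30}$ contains a sphere with at least $(1-\eps)d(G)$ vertices.
\end{theorem}

For graphs, Erd\H{o}s and Gallai~\cite{eg} showed in 1959 that average degree $d\ge2$ forces a cycle with at least $d$ vertices. As in their theorem, complete hypergraphs show that our constant cannot be improved. In fact, we obtain the asymptotics of the corresponding extremal number.

\begin{corollary}\label{cor:ex}
Let $k\ge 3$, and suppose that $d\ge n^{1-2^{2-k}}(\log n)^{30}$ and $d=o(n)$. The largest number of edges in an $n$-vertex $k$-graph containing no sphere with more than $d$ vertices is $(1+o(1))\,d\,n^{k-1}/k!$.
\end{corollary}

Unlike in graphs, the average codegree has to grow with $n$. Brown, Erd\H{o}s and S\'os~\cite{bes} constructed 3-graphs of average codegree $\Omega(\sqrt n)$ with no sphere at all, so the exponent in Theorem~\ref{thm:main} is optimal when $k=3$. For larger $k$, it matches the best exponent known to guarantee any sphere; see~\cite{np}. We have not been able to remove the logarithmic factor, and we have not tried to reduce its exponent, as we expect the following to be true.

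\begin{conjecture}\label{conj:main}
For every $\eps>0$ there is a $C>0$ such that every $3$-graph $G$ on $n$ vertices with $d(G)\ge C\sqrt n$ contains a sphere with at least $(1-\eps)d(G)$ vertices.
\end{conjecture}

The closest earlier work that we know of is due to Newman and Rabinovich~\cite{nr}, who took up the Erd\H{o}s--Gallai problem for simplicial complexes and proved that average codegree $d$ forces a minimal \emph{homological} cycle with $\Omega(\sqrt d)$ edges. Their result needs no lower bound on $d$, but the cycle need not be a sphere, or even a manifold. We have not seen the version for spheres stated in print. The bound that comes from existing arguments is obtained by applying the Erd\H{o}s--Gallai theorem to the common link of two vertices, as in~\cite{bes}. For $k=3$, this gives a double pyramid with about $d^2/n$ vertices, which is only polylogarithmic at the bottom of our range, where the truth is more than $\sqrt n$. Erd\H{o}s--Gallai theorems for tight paths and cycles were proved by Gy\H{o}ri, Katona and Lemons~\cite{gkl} and, for hypergraphs of positive density, by Allen, B\"ottcher, Cooley and Mycroft~\cite{abcm}.

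Our proof enlarges a complex without changing its topology, so it applies to any space of which a small copy can be found. Together with the results of Keevash, Long, Narayanan and Scott~\cite{klns} and of Long, Narayanan and Yap~\cite{lny}, it gives the following.

\begin{theorem}\label{thm:hom}
For every $k\ge3$ there is a $\mu>0$ with the following property. If $F$ is a nonempty $k$-graph, $\eps>0$ and $n$ is sufficiently large, then every $k$-graph $G$ on $n$ vertices with $d(G)\ge n^{1-\mu}$ contains a homeomorph of $F$ with at least $(1-\eps)d(G)$ vertices. For $k=3$, any $\mu<1/10$ will do.
\end{theorem}

Section~\ref{sec:prelim} introduces our building blocks, lists the results that we quote and outlines the argument. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
We regard a $k$-graph $H$ as its set of edges, so $V(H)$ is the union of the edges and $v(H)=|V(H)|$. For a set $W$ of vertices, $H-W$ consists of the edges disjoint from $W$. The \emph{minimum codegree} of $H$ is the least codegree of a ridge. Logarithms are to base $2$. Throughout, $k\ge 3$ is fixed, $n$ is sufficiently large, and $L=\lceil\log n\rceil$.

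\begin{proposition}\label{prop:min}
Let $H$ be a nonempty $j$-graph with $j\ge2$, and let $\delta>0$.
\begin{enumerate}
\item If $e(H)\ge\delta|\partial H|$, then $H$ has a nonempty subgraph of minimum codegree at least $\delta$.
\item If $H$ has minimum codegree at least $\delta$, then every vertex lies in at least $\delta^{j-1}/(j-1)!$ edges, and $|\partial H|\ge\delta^{j-1}/(j-1)!$.
\end{enumerate}
\end{proposition}
\begin{proof}
Repeatedly deleting all the edges through a ridge of codegree less than $\delta$ removes fewer than $\delta|\partial H|$ edges, which proves the first claim. For the second, take an edge through a vertex $v$ and rechoose its other $j-1$ vertices one at a time. There are at least $\delta$ choices at each step, so at least $\delta^{j-1}$ ordered ridges form an edge with $v$.
\end{proof}

Our building blocks are the double pyramids of~\cite{bes} and their suspensions. Given a cycle $C$ and $k-2$ disjoint pairs of further vertices, the \emph{spindle} with \emph{equator} $C$ is the $k$-graph whose edges consist of an edge of $C$ and one vertex from each pair. An \emph{$\ell$-spindle} is a spindle with at least $2\ell$ vertices on its equator and at most $4\ell$ vertices in all. As in~\cite{ghmn}, we combine spheres by taking connected sums.

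\begin{proposition}\label{prop:sew}
Let $S$ be a $k$-graph and let $S'$ be a spindle. If $S$ and $S'$ have a common edge $f$ and $V(S)\cap V(S')=f$, then $(S\cup S')\setminus\{f\}$ is a homeomorph of $S$ with vertex set $V(S)\cup V(S')$.
\end{proposition}
\begin{proof}
A spindle is the boundary of a simplicial polytope, namely an iterated bipyramid over a polygon. Hence $S'\setminus\{f\}$ is a ball with the same boundary as $f$, and we have replaced $f$ by this ball.
\end{proof}

We call this operation \emph{sewing $S'$ onto $S$ along $f$}. To sew repeatedly, we need spindles that pass through two prescribed edges and avoid the vertices already used. A \emph{hinge} of $H$ is an ordered pair $(f,f')$ of edges with $|f\cap f'|=k-1$. Given an integer $\ell$ and a set $X$ of vertices, we call a hinge with $|f\cap f'\cap X|\ge2$
\begin{enumerate}
\item \emph{$(\ell,X)$-admissible} in $H$ if, for every set $B$ of at most $L^{21}$ vertices outside $f\cup f'$, some $\ell$-spindle in $H-B$ contains $f$ and $f'$ and has its equator in $X$, and
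\item \emph{$(\ell,X)$-forbidden} in $H$ otherwise.
\end{enumerate}
When $\ell=2L$ and $X=V(H)$, we just say \emph{admissible} and \emph{forbidden}; every hinge is one or the other. The idea of gluing along configurations that can be filled in many ways, after showing that the remaining ones are rare, comes from~\cite{klns}. Our version of it is closest to the one that Kupavskii, Polyanskii, Tomon and Zakharov~\cite{kptz} use for pairs of neighbouring triples.

We need the following result only for Theorem~\ref{thm:hom}.

\begin{theorem}[\cite{klns,lny}]\label{thm:small}
For every $k\ge3$ there is a $\theta\in(0,1)$, with $\theta=1/5$ when $k=3$, such that the following holds. For each $k$-graph $F$ there is a $C>0$ such that every $k$-graph on $m$ vertices with at least $Cm^{k-\theta}$ edges contains a homeomorph of $F$ with at most $C$ vertices.
\end{theorem}

The bound on the number of vertices holds because the proofs embed a fixed subdivision of $F$; in~\cite{klns} it has $12e(F)$ edges. For general $k$, one may also apply~\cite[Theorem~1.4]{fsstz} to the barycentric subdivision of $F$, which is $k$-partite and has a $2^k$-degenerate 1-skeleton.

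We also use the following standard facts. Recall that a pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\xi$-regular} if, whenever $A'\subset A$ and $B'\subset B$ satisfy $|A'|\ge\xi|A|$ and $|B'|\ge\xi|B|$, the densities of $(A',B')$ and $(A,B)$ differ by at most $\xi$.
\begin{enumerate}[(F1)]
\item\label{f:eg} A graph of average degree at least $d$ has a path with at least $d$ edges~\cite{eg}.
\item\label{f:ch} Consider a reversible Markov chain with stationary distribution $\pi$. If, for every set $A$ of states with $\pi(A)\le1/2$, a stationary step goes from $A$ to its complement with probability at least $\Phi\pi(A)$, then the second largest eigenvalue is at most $1-\Phi^2/2$; see~\cite{sj}.
\item\label{f:ss} For every $k$-partite $k$-graph $J$ and every $\eta>0$, there is a $\gamma>0$ such that, for large $n$, every $n$-vertex $k$-graph with at least $\eta n^k$ edges contains more than $\gamma n^{v(J)}$ copies of $J$; see~\cite{es}.
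\item\label{f:reg} For every $\xi>0$ there is an $M$ such that, in every sufficiently large graph, all but at most a $\xi$ proportion of the vertices can be split into $s$ clusters of equal size, where $1/\xi\le s\le M$ and all but at most $\xi s^2$ pairs of clusters are $\xi$-regular. This is Szemer\'edi's regularity lemma; see~\cite{ks}.
\item\label{f:pair} For all $\xi,\rho>0$ there is a $c>0$ such that, for large $m$, every bipartite graph of density at least $\rho$ with classes of size $m$ contains a $\xi$-regular pair of density at least $\rho/2$ whose classes have the same size, at least $cm$; see~\cite{ks,prr}.
\end{enumerate}

The plan is as follows. We pass to a subgraph in which a random walk on the edges mixes quickly, and we grow a homeomorph by sewing spindles along such walks. This can continue as long as the vertices used so far meet only a small proportion of the edges. If many edges have two vertices of small degree, then long equators through such vertices let us grow to the required size. If not, then we find a subgraph with far fewer vertices and almost the same average codegree. Repeating this leaves us with a hypergraph of positive density, where the regularity lemma is available.

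\section{Proof of the main result}\label{sec:proof}
We first find spindles of controlled size. Let $V_1,\dots,V_j$ be disjoint subsets of a set of size $n$. For $\CT\subset V_1\times\dots\times V_j$, let $\pi_i\CT$ be the set of tuples obtained from those in $\CT$ by deleting the $i$th coordinate. We say that $\CT$ is \emph{$\tau$-thick} if it is nonempty and $|\CT|\ge\tau\sum_i|\pi_i\CT|$.

\begin{lemma}\label{lem:thick}
Let $j,\ell\ge2$ be integers, and let $\CT\subset V_1\times\dots\times V_j$ be $2pn$-thick, where $p>0$ and $p^{2^{j-2}}n\ge4\ell$. Then there are two-element sets $A_i\subset V_i$ for $i\le j-2$, and a cycle $C$ alternating between $V_{j-1}$ and $V_j$, such that
\begin{enumerate}
\item $C$ has between $2\ell$ and $2\ell+2L$ vertices, and
\item $A_1\times\dots\times A_{j-2}\times\{(x,y)\}\subset\CT$ for every edge $(x,y)\in V_{j-1}\times V_j$ of $C$.
\end{enumerate}
\end{lemma}
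\begin{proof}
We use induction on $j$. If $j=2$, then $\CT$ is a bipartite graph with a subgraph of minimum degree at least $8\ell$. Take a breadth-first search tree in this subgraph, with levels $Q_0,Q_1,\dots$, and put $B_i=Q_0\cup\dots\cup Q_i$. There is an $i\le L$ with $|B_{i+1}|\le2|B_i|$, and then $B_{i+1}$ spans at least $4\ell|B_i|\ge2\ell|B_{i+1}|$ edges. Every edge joins consecutive levels, so for some $h\le i$ there are at least $\ell(|Q_h|+|Q_{h+1}|)>0$ edges between $Q_h$ and $Q_{h+1}$. These edges contain a subgraph of minimum degree at least $\ell$, and hence a path on $2\ell-1$ vertices with both ends in $Q_h$. The path in the tree between these ends has between $1$ and $2h-1$ internal vertices, all in earlier levels. The two paths form the required cycle.

Now let $j\ge3$ and put $\tau=2pn$. Thickness forces $p\le1$, so $\tau\ge2$. For distinct $a,a'\in V_1$, let $\CT_{a,a'}$ be the set of tuples $t$ such that $(a,t),(a',t)\in\CT$. By the Cauchy--Schwarz inequality,
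\[\sum_{a\ne a'}|\CT_{a,a'}|\ge\frac{|\CT|^2}{|\pi_1\CT|}-|\CT|\ge(\tau-1)|\CT|,\]
while
\[\sum_{a\ne a'}\sum_i|\pi_i\CT_{a,a'}|\le n\sum_{i\ge2}|\pi_i\CT|\le n|\CT|/\tau.\]
As $\tau(\tau-1)/n\ge2p^2n$, some $\CT_{a,a'}$ is $2p^2n$-thick. We take $A_1=\{a,a'\}$ and apply the induction hypothesis to $\CT_{a,a'}$.
\end{proof}

We deduce that there are few forbidden hinges. The obstructing sets are removed by random sampling, a device used for short cycles in graphs by Bodwin and Patel~\cite{bp}.

\begin{lemma}\label{lem:hinge}
Let $H$ be a $k$-graph with $v(H)\le n$, let $X$ be a set of vertices and let $2L\le\ell\le L^{20}$. Then at most $L^{42}n^{2-2^{3-k}}|\partial H|$ hinges are $(\ell,X)$-forbidden in $H$.
\end{lemma}
\begin{proof}
Suppose that there are $N$ such hinges. For each of them, say $(f,f')$, fix a set $B$ witnessing that it is forbidden, and a tuple $(z,z',v_1,\dots,v_{k-1})$ such that
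\[f=\{z,v_1,\dots,v_{k-1}\},\qquad f'=\{z',v_1,\dots,v_{k-1}\},\qquad v_{k-2},v_{k-1}\in X.\]
Let $q=1/(2(k+1)L^{21})$. Independently for each vertex, place it in one of $k+1$ classes $V_0,V_0',V_1,\dots,V_{k-1}$, each with probability $q$, and otherwise discard it. A hinge \emph{survives} if its tuple lies in $V_0\times V_0'\times V_1\times\dots\times V_{k-1}$ and its set $B$ is entirely discarded. This has probability at least $q^{k+1}/2$.

Let $\CT_{z,z'}$ be the set of those $(v_1,\dots,v_{k-1})$ for which $(z,z',v_1,\dots,v_{k-1})$ is the tuple of a surviving hinge. The expectation of $\sum_{z,z'}|\CT_{z,z'}|$ is at least $Nq^{k+1}/2$. An element of $\pi_i\CT_{z,z'}$ forms a ridge of $H$ together with $z$, and together with $z$ and $z'$ it consists of $k$ vertices lying in prescribed classes. Hence the expectation of $\sum_{z,z'}\sum_i|\pi_i\CT_{z,z'}|$ is at most $k!\,n|\partial H|q^k$.

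Put $p=4\ell n^{-2^{3-k}}$. If $Nq^{k+1}/2>2pn\cdot k!\,n|\partial H|q^k$, then in some outcome some $\CT_{z,z'}$ is $2pn$-thick. We apply Lemma~\ref{lem:thick} with $j=k-1$ and add the pair $\{z,z'\}$. This gives a spindle in $H$ whose equator lies in $X$, and it is an $\ell$-spindle since $2\ell+2L+2k\le4\ell$. It contains both edges of a surviving hinge and no discarded vertex, which contradicts the choice of $B$ for that hinge. Therefore
\[N\le32(k+1)!\,\ell L^{21}n^{2-2^{3-k}}|\partial H|\le L^{42}n^{2-2^{3-k}}|\partial H|.\qedhere\]
\end{proof}

The \emph{random walk} on a $k$-graph moves from an edge $f$ by choosing a uniformly random ridge of $f$, and then a uniformly random edge containing that ridge, possibly $f$ itself. Its transition matrix is symmetric, so the uniform distribution is stationary. We obtain rapid mixing by passing to a maximal subgraph of the kind used by Tomon~\cite{tomon}. It is important that the mixing time depends only on the ratio $v(H)/d(H)$.

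\begin{lemma}\label{lem:mix}
Let $H$ be a $k$-graph with $d(H)=D$ and $v(H)=KD$, where $K$ is sufficiently large in terms of $k$, and let $\lambda=\lceil\log K\rceil$. Then $H$ has a subgraph $H_0$ such that
\begin{enumerate}
\item $d(H_0)\ge(1-k/\lambda)D$,
\item $H_0$ has minimum codegree at least $\delta=D/(2k)$, and
\item after $2\lambda^6$ or more steps from any edge, the random walk on $H_0$ is within $\lambda^{-2}$ of the uniform distribution in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=\lambda^{-2}$, and let $H_0$ be a nonempty subgraph of $H$ that maximises $e(H_0)/|\partial H_0|^{1+\alpha}$. Write $e=e(H_0)$ and $P=|\partial H_0|$. For $A\subset\partial H_0$, let $e(A)$ be the number of edges of $H_0$ all of whose ridges lie in $A$. By maximality,
\begin{equation}\label{eq:max}
e(A)\le(|A|/P)^{1+\alpha}e.
\end{equation}
Taking $A$ to omit just one ridge shows that $H_0$ has minimum codegree at least $e/P=d(H_0)/k$. Let $x=D/d(H_0)$. Proposition~\ref{prop:min} gives $|\partial H|/P\le(kKx)^{k-1}$, so comparing $H_0$ with $H$ yields
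\[x\le(|\partial H|/P)^\alpha\le(kKx)^{(k-1)\alpha}.\]
For large $K$, this implies that $\log x\le k/\lambda$, and the first two claims follow.

The successive ridges chosen by the walk form a reversible Markov chain, whose stationary distribution $\pi$ is proportional to the codegree. Let $A\subset\partial H_0$ have size $\sigma P$ with $\sigma\le1/2$, and let $c$ be the number of edges with ridges both inside and outside $A$. Applying~\eqref{eq:max} to $A$ and its complement gives
\[c\ge e-\sigma^{1+\alpha}e-(1-\sigma)e\ge(1-2^{-\alpha})\sigma e\ge\alpha\, e(A)/2.\]
Thus $\pi(A)\le(e(A)+c)/e\le3c/(\alpha e)$. A stationary step goes from $A$ to its complement with probability at least $c/(k^2e)\ge\alpha\pi(A)/(3k^2)$, and goes the other way with the same probability. Since every set of ridges or its complement has size at most $P/2$, we may apply~\ref{f:ch} with $\Phi=\alpha/(3k^2)$.

The transition matrices of the walks on edges and on ridges are the two products of the same pair of matrices, so they have the same nonzero eigenvalues. The former is positive semidefinite, being a sum of positive multiples of all-ones blocks, one for each ridge. Hence all its eigenvalues but one lie in $[0,1-1/(18k^4\lambda^4)]$.

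Now order the initial edge, so that each step picks one of $k$ positions at random and rechooses the vertex in that position. Except with probability at most $k(1-1/k)^{\lambda^6}$, every position is picked in the first $\lambda^6$ steps. Condition on such a sequence of positions. Considering the last time each position is picked, we see that the walk is then at any given edge with probability at most $k!\,\delta^{-k}\le(2kK)^k/e$. After a further $\lambda^6$ or more steps, its total variation distance from the uniform distribution is at most
\[(2kK)^{k/2}\exp\bigl(-\lambda^2/(18k^4)\bigr).\]
The two errors sum to less than $\lambda^{-2}$ when $K$ is large.
\end{proof}

We shall prove Theorems~\ref{thm:main} and~\ref{thm:hom} together. From now on, either
\begin{enumerate}[(A)]
\item\label{s:a} $F$ is a sphere and $d_0=n^{1-2^{2-k}}(\log n)^{30}$, or
\item\label{s:b} $F$ is any fixed nonempty $k$-graph and $d_0=n^{1-\mu}$, where $\mu>0$ is a constant smaller than both $2^{2-k}$ and $\theta/(k-1)$, with $\theta$ as in Theorem~\ref{thm:small}.
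\end{enumerate}
In both settings, $d_0^2\ge n^{2-2^{3-k}}(\log n)^{60}$. The next lemma is the main step.

\begin{lemma}\label{lem:reduce}
Let $H$ be a $k$-graph with $d(H)=D\ge d_0/2$ and $v(H)=KD\le n$, where $K$ is sufficiently large in terms of $k$, and let $\lambda=\lceil\log K\rceil$. Then either
\begin{enumerate}
\item $H$ contains a homeomorph of $F$ with at least $D$ vertices, or
\item $H$ has a subgraph $H'$ with $d(H')\ge(1-(k+2)/\lambda)D$ and $v(H')\le\lambda^{12k}D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_0$ and $\delta$ be as in Lemma~\ref{lem:mix}, and note that $\lambda\le L$ and $\delta\ge\sqrt n$. The \emph{weight} $w(v)$ of a vertex is the proportion of the edges of $H_0$ that contain it, and the weight of a set is the sum of the weights of its elements. The ridges $f\setminus\{v\}$ with $v\in f\in H_0$ are distinct, and their codegrees sum to at most $k\,e(H_0)$, so
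\begin{equation}\label{eq:weight}
w(v)\le k/\delta=2k^2/D.
\end{equation}
Let $X$ be the set of vertices of $H_0$ of weight at most $\lambda^{-12}/D$, and let $U=V(H_0)\setminus X$. The total weight is $k$, so $|U|\le k\lambda^{12}D$.

\smallskip
\emph{Case 1: fewer than $e(H_0)/\lambda$ edges have at least two vertices in $X$.} Deleting these edges leaves a subgraph $H_1$ with $d(H_1)\ge D_1$, where $D_1=(1-(k+1)/\lambda)D$. For $v\in X$, let $e_v$ and $P_v$ be the numbers of edges and of ridges of $H_1$ containing $v$. No edge or ridge is counted for two vertices of $X$. Let $Y$ be the set of those $v\in X$ with $ke_v\ge D_1P_v>0$.

Deleting a vertex $v\in X\setminus Y$ of $H_1$ removes $e_v$ edges and at least $P_v$ ridges, so it strictly increases $k\,e(H_1)-D_1|\partial H_1|$. Hence the subgraph of $H_1$ induced on $U\cup Y$ is nonempty and has average codegree at least $D_1$. If $|Y|\le\lambda^{12k}D/2$, we take this subgraph as $H'$.

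Otherwise, let $H'$ be the subgraph of $H_1$ induced on $U\cup Y'$, where $Y'\subset Y$ has size $\lfloor\lambda^{12k}D/2\rfloor$. For $v\in Y$, the $(k-1)$-graph $\{f\setminus\{v\}:v\in f\in H_1\}$ has $P_v$ ridges and $e_v\ge\delta P_v$ edges, so $P_v\ge\delta^{k-2}/(k-2)!$ by Proposition~\ref{prop:min}. Therefore
\begin{align*}
k\,e(H')-(D_1-D/\lambda)|\partial H'|&\ge\sum_{v\in Y'}\frac{DP_v}{\lambda}-D|U|^{k-1}\\
&\ge c_k\lambda^{12k-1}D^k-k^{k-1}\lambda^{12k-12}D^k,
\end{align*}
where $c_k>0$ depends only on $k$. This is positive for large $K$, so $H'$ is as required.

\smallskip
\emph{Case 2: at least $e(H_0)/\lambda$ edges have at least two vertices in $X$.} Put $T=2\lambda^6$ and $\ell=L^{20}$. For a set $W$ of vertices, call a step of the random walk from $f$ to $f'$ \emph{$W$-bad} if $f=f'$, if $f\cup f'$ meets $W$, or if $(f,f')$ is forbidden or $(\ell,X)$-forbidden in $H_0-W$. Call an edge \emph{$W$-safe} if the walk starting from it has a $W$-bad step among its first $T+1$ steps with probability at most $\lambda^{-2}$.

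Suppose that $w(W)\le\lambda^{-11}$. A stationary step traverses any given hinge with probability at most $1/(k\,e(H_0)\delta)\le1/(\delta^2|\partial H_0|)$. By Lemma~\ref{lem:hinge} applied to $H_0-W$, such a step is $W$-bad with probability at most
\[\frac1\delta+2\lambda^{-11}+\frac{2L^{42}n^{2-2^{3-k}}}{\delta^2}=2\lambda^{-11}+O(L^{-18})\le3\lambda^{-11}.\]
As $T+1\le3\lambda^6$, a union bound and Markov's inequality show that
\begin{equation}\label{eq:safe}
\text{if $w(W)\le\lambda^{-11}$, then at most $9\lambda^{-3}e(H_0)$ edges are not $W$-safe.}
\end{equation}

We maintain a homeomorph $S\subset H_0$ of $F$, an edge $f\in S$ and a set $W\subset V(S)$ such that
\begin{enumerate}[(a)]
\item\label{i:a} $f$ is $W$-safe,
\item\label{i:b} $|V(S)\setminus W|\le5\ell$, and
\item\label{i:c} $w(V(S))\le\lambda^{-12}(1+2v(S)/D)$.
\end{enumerate}
Here $W$ holds the older vertices, which we avoid because their weight is small. The newer vertices are few enough to be avoided using admissibility.

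We start with $W=\emptyset$. By~\eqref{eq:weight}, any homeomorph with at most $8L$ vertices that contains an $\emptyset$-safe edge will do, and by~\eqref{eq:safe} at least half of the edges are $\emptyset$-safe. Such an edge belongs to an admissible hinge, and so to a $2L$-spindle; this suffices in setting~\ref{s:a}. In setting~\ref{s:b}, put $m=v(H_0)\le n$. By Proposition~\ref{prop:min}, there are at least $m\delta^{k-1}/(2\cdot k!)$ edges that are $\emptyset$-safe. Since $(k-1)\mu<\theta$, this exceeds $Cm^{k-\theta}$ for any fixed $C$, and we apply Theorem~\ref{thm:small} to these edges.

Suppose now that $(S,f,W)$ satisfies \ref{i:a}--\ref{i:c} and $v(S)<D$. By~\ref{i:c}, we have $w(V(S))\le\lambda^{-11}$. Run the random walk $f=f_0,f_1,\dots,f_{T+1}$. By Lemma~\ref{lem:mix}, the ridge chosen in the last step has at least two vertices in $X$ with probability at least
\[\frac{k-2}{k}\Bigl(\frac1\lambda-\frac1{\lambda^2}\Bigr)\ge\frac1{4\lambda}.\]
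On the other hand,
\begin{itemize}
\item some step is $W$-bad with probability at most $\lambda^{-2}$, by~\ref{i:a};
\item $f_{T+1}$ fails to be $V(S)$-safe with probability at most $9\lambda^{-3}+\lambda^{-2}$, by~\eqref{eq:safe} and Lemma~\ref{lem:mix};
\item the vertex chosen in some step lies in $V(S)\setminus W$ or in an earlier edge of the walk with probability at most $(T+1)(5\ell+T+k)/\delta\le\lambda^{-2}$, by~\ref{i:b}.
\end{itemize}
For large $K$, we may therefore fix a walk with $|f_T\cap f_{T+1}\cap X|\ge2$ for which none of these three events occurs. In particular, each step brings in a vertex that lies neither in $S$ nor in an earlier edge of the walk.

For $i=1,\dots,T+1$ in turn, choose a spindle $S_i\subset H_0-W$ containing $f_{i-1}$ and $f_i$ whose other vertices avoid $V(S)\setminus W$, the edges of the walk and the earlier spindles. We take $S_i$ to be a $2L$-spindle if $i\le T$, and $S_{T+1}$ to be an $\ell$-spindle with equator in $X$. This is possible because no step is $W$-bad and there are at most $5\ell+(T+k+1)+8LT\le L^{21}$ vertices to avoid. Each $S_i$ meets $S\cup S_1\cup\dots\cup S_{i-1}$ in exactly the vertices of $f_{i-1}$, so we can sew on $S_1,\dots,S_{T+1}$ along $f_0,\dots,f_T$ in turn. Let $S'$ be the resulting homeomorph of $F$.

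We claim that $(S',f_{T+1},V(S))$ satisfies \ref{i:a}--\ref{i:c}. Condition~\ref{i:a} holds by the choice of the walk. The number $r$ of new vertices satisfies $\ell\le r\le4\ell+8LT\le5\ell$, which gives~\ref{i:b}. The new vertices in $X$ have total weight at most $r\lambda^{-12}/D$. There are at most $8LT+2k\le17L^7$ other new vertices, and by~\eqref{eq:weight} their total weight is at most
\[34k^2L^7/D\le L^8/D\le\ell\lambda^{-12}/D\le r\lambda^{-12}/D.\]
This gives~\ref{i:c}. We can thus continue until the homeomorph has at least $D$ vertices.
\end{proof}

It remains to treat hypergraphs of positive density. We need a standard fact about regular pairs, which we prove using the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{bks}.

\begin{lemma}\label{lem:path}
Let $0<\xi\le1/20$, let $m$ be sufficiently large, and let $(A,B)$ be a $\xi$-regular pair of density greater than $\xi$ with $|A|=|B|=m$. Suppose that $a\in A$ and $b\in B$ each have at least $3\xi m$ neighbours in the pair, and let $Q$ be a set of at most $\xi m/2$ other vertices. Then the pair contains a path from $a$ to $b$ that avoids $Q$ and has at least $2(1-7\xi)m$ vertices.
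\end{lemma}
\begin{proof}
Let $s=\lceil\xi m\rceil$, so that any $s$ vertices of $A$ and any $s$ vertices of $B$ span an edge. Choose a set $A_0$ of $s$ neighbours of $b$ and a set $B_0$ of $s$ neighbours of $a$, both avoiding $Q\cup\{a,b\}$. Then choose $m-2s$ vertices on each side outside $Q\cup A_0\cup B_0\cup\{a,b\}$, and run a depth-first search on the graph that they induce.

At some point, the set $E$ of finished vertices and the set $N$ of unvisited vertices have the same size. There are no edges between $E$ and $N$, and the remaining vertices form a path with an even number of vertices, half on each side. It follows that $|E\cap A|=|N\cap B|$ and $|E\cap B|=|N\cap A|$. All four of these numbers must then be less than $s$, so the path has at least $2m-8s$ vertices. One of its first $2s$ vertices has a neighbour in $B_0$, and one of its last $2s$ vertices has a neighbour in $A_0$. This gives a path from $a$ to $b$ with at least $2m-12s\ge2(1-7\xi)m$ vertices.
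\end{proof}

The next lemma uses \L uczak's method of connected matchings~\cite{luczak} inside a single link.

\begin{lemma}\label{lem:dense}
Let $F$ be a nonempty $k$-graph, let $K\ge1$ and $0<\eps<1$, and let $n$ be sufficiently large. Then every $k$-graph $H$ with $v(H)=n$ and $d(H)=D\ge n/K$ contains a homeomorph of $F$ with at least $(1-\eps)D$ vertices.
\end{lemma}
\begin{proof}
Implicit constants in this proof may depend on $F$, $K$ and $\eps$. Fix $t\ge2$ such that the complete $k$-partite $k$-graph with classes of size $t$, which we call a \emph{box}, contains the barycentric subdivision of $F$. By symmetry, every edge of a box lies in a homeomorph of $F$ within that box. Proposition~\ref{prop:min} gives $e(H)=\Omega(n^k)$. Applying~\ref{f:ss} to the edges that lie in few boxes, we find a constant $\gamma\in(0,1)$ such that all but at most $\eps e(H)/8$ edges lie in at least $\gamma n^{kt-k}$ boxes of $H$. The edges with this property form a subgraph $H_1$ with $d(H_1)\ge(1-\eps/8)D$.

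We first choose a link. For a set $Z$ of $k-2$ vertices, let $\Gamma_Z$ be the graph formed by the pairs $xy$ with $Z\cup\{x,y\}\in H_1$, and let $\beta(Z)$ be the number of forbidden hinges $(f,f')$ of $H$ with $Z\subset f\cap f'$. We have
\[\sum_Zv(\Gamma_Z)=(k-1)|\partial H_1|=\Omega(n^{k-1})\quad\text{and}\quad\sum_Z2e(\Gamma_Z)=d(H_1)\sum_Zv(\Gamma_Z).\]
Writing $\sigma=2^{2-k}$, Lemma~\ref{lem:hinge} gives $\sum_Z\beta(Z)\le kL^{42}n^{k+1-2\sigma}$. Hence
\[\sum_Z\bigl(2e(\Gamma_Z)-(1-\eps/4)D\,v(\Gamma_Z)-n^{\sigma-1}\beta(Z)\bigr)>0.\]
Fix $Z=\{z_1,\dots,z_{k-2}\}$ with a positive summand. Then $\Gamma=\Gamma_Z$ has average degree at least $(1-\eps/4)D$, and $\beta(Z)\le n^{3-\sigma}$. We identify each edge $xy$ of $\Gamma$ with the edge $Z\cup\{x,y\}$ of $H$, so that two consecutive edges of a path in $\Gamma$ form a hinge.

A \emph{partner} of an edge $xy$ of $\Gamma$ is a sequence $(z_1',\dots,z_{k-2}')$ of distinct vertices outside $Z\cup\{x,y\}$ such that $Z\cup\{x,y\}$ remains an edge of $H$ whenever some of the $z_i$ are replaced by the corresponding $z_i'$. Each box through this edge yields a partner, and each partner arises from at most $n^{kt-2k+2}$ boxes, so every edge of $\Gamma$ has at least $\gamma n^{k-2}$ partners. A cycle in $\Gamma$ whose edges have a common partner is the equator of a spindle in $H$.

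Next, we find places for long equators. Put $\rho=\eps/(8K)$ and $\xi=\gamma\rho/80$, and apply~\ref{f:reg} to $\Gamma$ to obtain clusters of some size $m=\Omega(n)$. Join two clusters if they form a $\xi$-regular pair of density at least $\rho$. At most $\rho\,v(\Gamma)^2$ edges of $\Gamma$ lie outside such pairs, so the graph on the clusters has average degree at least
\[\bigl((1-\eps/4)D-2\rho n\bigr)/m\ge(1-\eps/2)D/m.\]
By~\ref{f:eg}, it contains a path $V_1,\dots,V_{2r}$ with $2rm\ge(1-\eps/2)D$. Call a vertex of $V_i$ \emph{typical} if it has at least $\rho m/2$ neighbours in each cluster next to $V_i$ on this path. In each $V_i$, choose a set $V_i'$ of $\lceil(1-2\xi)m\rceil$ typical vertices.

For $i=1,\dots,r$ in turn, we remove pairs of sets from $(V_{2i-1}',V_{2i}')$ as follows. While the two remaining sets have size at least $\xi m$, they span a graph of density at least $\rho/2$. Among the partners disjoint from all those chosen so far, choose one that is shared by at least a $\gamma/2$ proportion of the edges of this graph. By~\ref{f:pair}, the edges with this partner contain a $\xi$-regular pair of density at least $\gamma\rho/8=10\xi$ whose classes have the same size $\Omega(n)$, and we remove these classes. There are only $O(1)$ rounds, so only $O(n^{k-3})$ partners are ever excluded, and the choice of partner is always possible.

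We obtain disjoint pairs $(A_1,B_1),\dots,(A_h,B_h)$, where $h=O(1)$, and pairwise disjoint partners $Z_1,\dots,Z_h$. Let $\Gamma_j$ be the $\xi$-regular graph formed by the edges between $A_j$ and $B_j$ with partner $Z_j$. We have
\begin{equation}\label{eq:cover}
\sum_j2|A_j|\ge(1-3\xi)2rm,
\end{equation}
and for $j<h$ the sets $B_j$ and $A_{j+1}$ lie in clusters that are adjacent on the path.

We now connect these pairs. Consider walks in $\Gamma$ of the form
\[a_1b_1a_1'b_1'\;p_1q_1\;a_2b_2a_2'b_2'\;p_2q_2\;\cdots\;a_hb_ha_h'b_h',\]
where $a_jb_ja_j'b_j'$ is a walk in $\Gamma_j$ that starts in $A_j$ and whose vertices all have degree at least $9\xi|A_j|$ in $\Gamma_j$. By regularity, there are $\Omega(n^4)$ choices for each $a_jb_ja_j'b_j'$. Since $b_j'$ and $a_{j+1}$ are typical, there are then $\Omega(n^2)$ choices for each $p_jq_j$. So there are $\Omega(n^{6h-2})$ such walks. Only $O(n^{6h-3})$ of them repeat a vertex or meet some $Z_j$, and only $O(n^{6h-2-\sigma})$ contain a forbidden hinge. We may therefore fix such a walk $P$ which is a path, avoids every $Z_j$, and has only admissible hinges.

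As the edge $a_1b_1$ lies in $\Omega(n^{kt-k})$ boxes, it lies in a homeomorph $S$ of $F$ of bounded size whose other vertices avoid $P$ and every $Z_j$. For each $j<h$, the subpath $a_j'b_j'p_jq_ja_{j+1}b_{j+1}$ has four hinges. For each of these hinges in turn, choose a $2L$-spindle containing its two edges whose other vertices avoid $P$, $S$, every $Z_j$ and the earlier spindles. Only $O(L)$ vertices are involved, so this is possible by admissibility.

Finally, Lemma~\ref{lem:path} gives a path in $\Gamma_j$ from $a_j$ to $b_j'$ with at least $2(1-7\xi)|A_j|$ vertices, whose interior avoids all of these $O(L)$ vertices. Together with $a_jb_ja_j'b_j'$, it forms the equator of a spindle $S_j$ whose other vertices are those of $Z$ and $Z_j$.

We sew $S_1$ onto $S$ along $a_1b_1$. We then sew on the four short spindles leading from $a_1'b_1'$ to $a_2b_2$, each along the first edge of its hinge, then $S_2$ along $a_2b_2$, and so on. Each spindle meets the complex built so far in exactly the vertices of the edge along which it is sewn. By Proposition~\ref{prop:sew} and~\eqref{eq:cover}, the result is a homeomorph of $F$ with at least $(1-10\xi)(1-\eps/2)D\ge(1-\eps)D$ vertices.
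\end{proof}

Both theorems follow by iterating Lemma~\ref{lem:reduce} until Lemma~\ref{lem:dense} applies.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hom}]
Let $F$ and $d_0$ be as in~\ref{s:a} or~\ref{s:b}, let $d(G)\ge d_0$, and assume that $\eps<1$. Let $K_*$ be a constant that is large in terms of $k$ and $\eps$. We define subgraphs $G=G_0\supset G_1\supset\cdots$, writing $K_i=v(G_i)/d(G_i)$ and $\lambda_i=\lceil\log K_i\rceil$. If $K_i<K_*$, we stop. Otherwise, we apply Lemma~\ref{lem:reduce} to $G_i$. We stop if it gives a homeomorph, and if not, we let $G_{i+1}$ be the subgraph that it provides.

Whenever $G_{i+1}$ is defined, we have $K_{i+1}\le2\lambda_i^{12k}$, and so $\lambda_{i+1}\le\lambda_i/2$. The process therefore ends. Since $\lambda_i\ge\log K_*$, we also have
\[\frac{d(G_{i+1})}{d(G)}\ge1-\sum_{j\le i}\frac{k+2}{\lambda_j}\ge1-\frac{2(k+2)}{\log K_*}\ge1-\frac\eps2.\]
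In particular, the hypothesis $d(G_i)\ge d_0/2$ holds at every stage.

Let $G_i$ be the last subgraph. Either it contains a homeomorph of $F$ with at least $d(G_i)$ vertices, or $d(G_i)>v(G_i)/K_*$. In the latter case, as $v(G_i)\ge d(G_i)\ge\sqrt n$ is large, Lemma~\ref{lem:dense} gives a homeomorph of $F$ with at least $(1-\eps/2)d(G_i)$ vertices. In both cases, the homeomorph has at least $(1-\eps)d(G)$ vertices.
\end{proof}

For the lower bound in Corollary~\ref{cor:ex}, we blow up a design. Constructions of this kind were used for tight paths in~\cite{gkl} and for tight components in~\cite{ghm}.

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Let $0<\eps<1$. If $e(G)\ge(1+\eps)d\,n^{k-1}/k!$, then $d(G)\ge k\,e(G)/\binom n{k-1}\ge(1+\eps)d$, and Theorem~\ref{thm:main} gives a sphere with at least $(1-\eps/3)(1+\eps)d>d$ vertices.

Conversely, choose a prime $q\ge n/d$ with $q=(1+o(1))n/d$, and let $s=\lfloor n/q^2\rfloor$. Both $q$ and $s$ tend to infinity. For each polynomial $g$ over $\mathbb F_q$ of degree at most $k-2$, define the \emph{block}
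\[\{(x,g(x),i):x\in\mathbb F_q,\ 1\le i\le s\}\subset\mathbb F_q^2\times\{1,\dots,s\},\]
which has $qs\le d$ elements. Let $G$ consist of the $k$-sets that lie in a block and have distinct first coordinates. Every ridge lies in exactly one block. Any two edges of a sphere are joined by a sequence of edges in which consecutive terms share a ridge, so every sphere in $G$ lies in one block. Finally, $G$ has at most $n$ vertices, and
\[e(G)=q^{k-1}\binom qks^k=(1-o(1))\frac{n^k}{k!\,q}=(1-o(1))\frac{d\,n^{k-1}}{k!}.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conc}
The logarithmic factor enters in Lemma~\ref{lem:reduce}. When $d$ is close to $\sqrt n$, our walks take polylogarithmically many steps, each of which must traverse an admissible hinge and avoid the spindles chosen just before it. At average codegree $C\sqrt n$, the common link of two vertices in a 3-graph may have bounded average degree, which leaves no room for this. A proof of Conjecture~\ref{conj:main} would seem to need a different way of moving between distant edges.

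Corollary~\ref{cor:ex} assumes that $d=o(n)$. When $d$ is linear in $n$, the upper bound still holds, but our construction no longer matches it, and we do not know the extremal number.

We have also measured spheres by their number of vertices. For $k=3$, this determines the number of edges, but for larger $k$ it does not. The spheres that we build have only linearly many edges in their number of vertices, whereas a complete $k$-graph on $d$ vertices contains the boundary of a cyclic polytope, which has $\Theta(d^{\lfloor k/2\rfloor})$ edges. It would be interesting to know whether a large average codegree always forces spheres with superlinearly many edges when $k\ge4$.

Finally, every closed surface appears in 3-graphs with a large multiple of $n^{5/2}$ edges~\cite{kptz,sankar}, and we expect large copies to appear at the same point.

\begin{conjecture}
For every closed surface $\Sigma$ and every $\eps>0$, there is a $C>0$ such that every $3$-graph $G$ on $n$ vertices with at least $Cn^{5/2}$ edges contains a triangulation of $\Sigma$ with at least $(6-\eps)e(G)/n^2$ vertices.
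\end{conjecture}

Theorem~\ref{thm:hom} gives this conclusion for large $n$ when $e(G)\ge n^{\beta}$, for any fixed $\beta>29/10$.

\end{document}
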